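# On stability indices of type A heteroclinic cycles in higher dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A robust heteroclinic cycle with a positive transverse eigenvalue can attract all but a thin set of nearby points. The stability index of Podvigina and Ashwin (2011) is the exponent that measures this set. For cycles of type A they computed it in $\mathbb R^4$, where each equilibrium has one transverse eigenvalue. We compute it in $\mathbb R^n$, for every $n$, for generic type A cycles with real transverse eigenvalues. The index exists on every connection and is an explicit finite minimum. It involves only the contracting, the expanding and the two largest transverse eigenvalues at each equilibrium.

We also show that complex transverse eigenvalues can destroy the index. In an open set of smooth equivariant vector fields on $\mathbb R^5$, each with a robust type A cycle, the fields having a connection without a stability index are dense.

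## 1 Introduction

Symmetry allows a system $\dot x=f(x)$ on $\mathbb R^n$ to have heteroclinic cycles that persist under perturbation. Such a cycle may attract most nearby trajectories even when some of its equilibria are unstable in directions transverse to it [Mel, Bra, KM2]. To quantify this, Podvigina and Ashwin [PA] attached a *stability index* to each connection. A positive index $\sigma$ means that a fraction of about $\epsilon^\sigma$ of an $\epsilon$-ball centred on the connection is lost. They computed the indices of the simple cycles in $\mathbb R^4$, which are of types A, B and C [KM3].

The theory for types B and C has since been extended to all dimensions, by Podvigina [P1] and by Garrido-da-Silva and Castro [GC]. In those cases the global maps are rescaled permutations, so the return map is affine in logarithmic coordinates. For type A the global maps mix all directions normal to a connection, and trajectories escape through cancellations between terms. Qualitative criteria are known in $\mathbb R^n$ [KM1, KM2, Rod]. As far as we know, finite indices have been computed only in $\mathbb R^4$ [PA, Loh, CL].

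Theorem 4.1 gives the indices in every dimension when the transverse eigenvalues are real. Theorem 4.2 shows that this restriction cannot simply be dropped: with complex eigenvalues the index may not exist. Non-convergence was shown in [PA] for a degenerate non-smooth map, and smooth examples were left open there. Ours are smooth flows, and they are dense in an open set.

Section 2 recalls the index, and Section 3 describes the cycles and their return maps. Section 4 states the theorems and compares them with earlier work. Section 5 lists some limitations. The complete proofs are in the Appendices.

## 2 The local stability index

Let $X$ be a compact invariant set. Its $\delta$-local basin $\mathcal B_\delta(X)$ consists of the points whose forward trajectories stay within $\delta$ of $X$ and converge to $X$. For $p\in X$ put
$$\Sigma_{\epsilon,\delta}=\frac{\ell(B_\epsilon(p)\cap\mathcal B_\delta(X))}{\ell(B_\epsilon(p))},$$
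where $\ell$ is Lebesgue measure. The *local stability index* [PA] is $\sigma=\sigma_+-\sigma_-$, where
$$\sigma_+=\lim_{\delta\to0}\lim_{\epsilon\to0}\frac{\ln(1-\Sigma_{\epsilon,\delta})}{\ln\epsilon},\qquad \sigma_-=\lim_{\delta\to0}\lim_{\epsilon\to0}\frac{\ln\Sigma_{\epsilon,\delta}}{\ln\epsilon},$$
and $\ln0/\ln\epsilon=+\infty$.

The index is constant along a trajectory and can be computed in a transverse section [PA, Theorems 2.2 and 2.4]. These reductions change measures and radii only by bounded factors, so they also preserve lower and upper limits.

We write $C,c$ for positive constants, and $A\asymp B$ for $cB\le A\le CB$.

## 3 Robust heteroclinic cycles of type A

### 3.1 Local structure

Let $\Gamma\subset O(n)$ be finite, and let $f$ be a smooth $\Gamma$-equivariant vector field. Let $\xi_1,\dots,\xi_m$ be hyperbolic equilibria on distinct group orbits, and let $s_j$ be a trajectory from $\xi_{j-1}$ to $\xi_j$. We identify symmetric images and take indices modulo $m$. The cycle $X$ is the group orbit of these equilibria and connections.

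**Definition 1.** The cycle is of *type A* if, for every $j$:

- the isotropy subgroup of $s_{j+1}$ is $\{1,\gamma_j\}\cong\mathbb Z_2$, and $\xi_{j+1}$ is a sink in $P_j=\operatorname{Fix}\gamma_j$;
- $\gamma_{j-1}$ and $\gamma_j$ commute, and $P_{j-1}\cap P_j$ has codimension one in each of $P_{j-1}$ and $P_j$;
- the only connections of $X$ at $\xi_j$ are $s_j$, $\gamma_js_j$, $s_{j+1}$ and $\gamma_{j-1}s_{j+1}$.

This extends the type A cycles of [PA] to $\mathbb R^n$. Such cycles belong to the class A′ of [P2].

Near $\xi_j$ there are coordinates $(u,v,w,z)$ in which
$$\gamma_{j-1}(u,v,w,z)=(u,v,-w,-z),\qquad \gamma_j(u,v,w,z)=(u,-v,w,-z).$$
The *radial* eigenvalues belong to $u$ and have negative real parts. The *contracting* eigenvalue $-c_j<0$ belongs to $v$, and the *expanding* eigenvalue $e_j>0$ belongs to $w$. The $k\ge1$ *transverse* eigenvalues belong to $z\in\mathbb R^k$.

**Example.** For $j$ modulo 4, let $\gamma_j$ fix the $j$th and $(j+1)$st coordinates of $\mathbb R^n$ and reverse the others. These maps generate $\Gamma\cong\mathbb Z_2^3$. Put $\xi_j$ on the $j$th axis. We may prescribe $f$ to be linear near $\xi_j$, with any hyperbolic transverse block, and tangent to an arc from $\xi_j$ to $\xi_{j+1}$ in $P_j$. An invariant partition of unity then gives a type A cycle with $k=n-3$.

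Throughout we assume:

**(H1)** Near each $\xi_j$, an equivariant $C^2$ change of coordinates makes $f$ linear.

If the eigenvalues are non-resonant, Sternberg's theorem [St] gives a $C^\infty$ linearisation. Averaging over the isotropy group makes it equivariant.

### 3.2 Return maps

Scale the linearising coordinates so that the chart contains the box of radius 2, in which $X\subset\{z=0\}$. We use two small sections:

- $H_j^{in}\subset\{v=1\}$, with coordinates $(u,x)$, where $x=(x_0,\dots,x_k)=(w,z)$ and $u$ is measured from $s_j$;
- $H_j^{out}\subset\{w=1\}$, with coordinates $(\tilde u,y)$, where $y=(y_0,\dots,y_k)=(v,z)$.

Points with $w<0$ are first reflected by $\gamma_{j-1}$. For real transverse eigenvalues $t_{j1},\dots,t_{jk}$ the local map is
$$y_0=|w|^{a_j},\qquad y_i=\operatorname{sgn}(w)\,|w|^{b_{ji}}x_i,\qquad a_j=\frac{c_j}{e_j},\quad b_{ji}=-\frac{t_{ji}}{e_j}.\tag{3.1}$$
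For some $r\in(0,1]$, the quantities $\tilde u$, $\partial_u\tilde u$ and $w\,\partial_w\tilde u$ are all $O(|w|^r)$.

The global map $(\tilde u,y)\mapsto(u',x')$ to $H_{j+1}^{in}$ is a $C^2$ local diffeomorphism that preserves $P_j$. Hence $u'=O(|\tilde u|+|y|)$ and
$$x'=A_jy+N_j(\tilde u,y),\quad N_j(\tilde u,0)=0,\quad \partial_yN_j=O(|\tilde u|+|y|),\quad \partial_{\tilde u}N_j=O(|y|).\tag{3.2}$$
Here $A_j$ is invertible, so $|x'|\asymp|y|$. We denote the composition by $g_j:(u,x)\mapsto(u',x')$. The *orbit* of a point is the sequence of its images under these maps. We assume:

**(H2)** All minors of each $A_j$ are non-zero.

This is generic. Since $\gamma_j=-I$ on $P_j^\perp$, a perturbation supported near a point of $s_{j+1}$ and its symmetric images can move $A_j$ in any direction.

**Lemma 3.1.**

(a) Given $\delta$, there is $\eta$ such that a point lies in $\mathcal B_\delta(X)$ whenever $|u|,|x|\le\eta$ along its whole orbit and $x\to0$.

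(b) Given $\eta$, there is $\delta$ such that almost every point of $\mathcal B_\delta(X)\cap H_j^{in}$ has an infinite orbit along which $|x|\le\eta$.

(c) For small $\delta$, a point is not in $\mathcal B_\delta(X)$ if $|y|\ge1$ at some passage.

**Proof.** Passage times outside the boxes are bounded. Inside a box, $|z|\le C\max(|x|,|y|)$, the product $v^{e_j}|w|^{c_j}$ is constant, and the radial coordinates decay. So during one passage the distance to $X$ is bounded by a positive power of $\max(|u|,|x|,|y|)$. This gives (a).

The distance to $X$ is at least $c|z|$ in the box and at least $c|x|$ on $H_j^{in}$. The points whose orbits meet $\{w=0\}$ form a null set. This gives (b) and (c). ∎

## 4 Stability indices for type A cycles in $\mathbb R^n$

### 4.1 Real transverse eigenvalues

Write $b_j=b_{j1}$ and $b_j'=b_{j2}$, with $b_j'=\infty$ if $k=1$. As in [KM1], put $\rho_j=\min(a_j,1+b_j)$ and $\rho=\rho_1\cdots\rho_m$. In this subsection we assume:

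**(H3)** The transverse eigenvalues are real, with $b_{j1}<\dots<b_{jk}$. Also $a_j\ne1+b_{ji}$ and $b_j\ne-1$ for all $i,j$, and $\rho\ne1$.

For $b_j>-1$, let $E_j=-1/b_j-1$ if $b_j<0$, and $E_j=\infty$ if $b_j>0$. Define $h_j(q)=\kappa_j+\mu_jq$ by the following table.

| | $\mu_j$ | $\kappa_j$ |
|---|---|---|
| $a_j-b_j>1$ | $\min(a_j,\,1+b_j')$ | $\mu_j-1-b_j$ |
| $0<a_j-b_j<1$ | $a_j/(a_j-b_j)$ | $1/(a_j-b_j)-1$ |
| $a_j-b_j\le0$ | $a_j$ | $\infty$ |

In all cases $E_j>0$, $\kappa_j>0$ and $\mu_j\ge\rho_j$.

**Theorem 4.1.** Let $X$ be a type A cycle in $\mathbb R^n$ satisfying (H1)–(H3). Then the local stability index $\sigma_j$ on $s_j$ exists for every $j$.

(a) If $\rho>1$ and $b_j>-1$ for all $j$, then
$$\sigma_j=\min_{j\le l<j+m}\ h_j\circ h_{j+1}\circ\dots\circ h_{l-1}(E_l)\in(0,\infty],\tag{4.1}$$
where the term with $l=j$ is $E_j$. For each small $\delta$, we have $1-\Sigma_{\epsilon,\delta}=O(\epsilon^q)$ for all $q<\sigma_j$. If $\sigma_j<\infty$, we also have $1-\Sigma_{\epsilon,\delta}\ge c\epsilon^{\sigma_j}$.

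(b) If $\rho<1$, or $b_j<-1$ for some $j$, then $\sigma_j=-\infty$ for all $j$.

The proof is in Appendix A. Its outline is as follows. A point of size $\epsilon$ escapes at $\xi_j$ if $|w|$ is below about $\epsilon^{1+E_j}$. It can have an unusually small coordinate only if two entries of $y$ nearly cancelled at the previous passage. The most likely way to make two entries comparable has probability $\epsilon^{\kappa_j}$ and gives $|y|\asymp\epsilon^{\mu_j}$. Following a chain of such cancellations gives the lower bound.

The main work is the upper bound. For $k\ge2$, many coordinates can be small at once. Also, the image of a ball is extremely thin, so successive cancellations cannot be assumed independent. We show that the image stays spread out in exactly those coordinates that can become small. A concavity argument then shows that the simplest chain dominates all others.

### 4.2 Complex transverse eigenvalues

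Take the group of the Example with $n=5$. Suppose that the transverse eigenvalues at $\xi_j$ are $-e_j(b_j\pm i\omega_j)$ with $\omega_j>0$, and that the radial eigenvalue is $-e_jr_j$. Let $\mathcal U$ be the non-empty open set of smooth equivariant fields having such a cycle with $b_4=-\beta$ and
$$\begin{gathered}2a_1<b_1,r_1<3a_1,\qquad 1<b_j,r_j<2\ \text{ and }\ 4<a_j<5\quad(j=2,3),\\ 1<a_4,r_4<2,\qquad 0<\beta<10^{-4},\qquad a_1>2000/\beta^2.\end{gathered}\tag{4.2}$$
We have not tried to optimise these numbers. Put $R=a_1\rho_2\rho_3\in(4a_1,9a_1)$ and $\sigma^*=R(1/\beta-1)$.

The non-resonant fields satisfying (H2) are dense in $\mathcal U$. Let $f$ be one of them. In the linearising chart at $\xi_3$, add a rotation of the $z$-plane, cut off outside the box, and extend it by symmetry. This gives a smooth family $f_\omega$ in which $\omega_3$ is replaced by $\omega$. The connections and the linearising charts on the boxes are unchanged, and the matrices $A_j$ depend continuously on $\omega$.

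**Theorem 4.2.** For $\omega$ in a residual subset of an interval about $\omega_3$, the field $f_\omega$ has the following property. On $s_1$, for every small $\delta$,
$$0<\liminf_{\epsilon\to0}\frac{\ln(1-\Sigma_{\epsilon,\delta})}{\ln\epsilon}\le\sigma^*-\frac{a_1}8<\sigma^*-\frac{a_1}{10}\le\limsup_{\epsilon\to0}\frac{\ln(1-\Sigma_{\epsilon,\delta})}{\ln\epsilon}.$$
In particular, the fields for which the local stability index on $s_1$ does not exist are dense in $\mathcal U$.

The proof is in Appendix B. The passage past $\xi_1$ flattens a ball onto a ray. The next two equilibria wind this ray into a curve with infinitely many turning points. At some scales a turning point comes very close to the set that escapes at $\xi_4$, and at other scales none does.

### 4.3 Comparison with earlier results

For $k=1$, the function $y\mapsto h_j(y-1)+1$ is the one iterated in [PA]. So Theorem 4.1 contains [PA, Theorem 4.1], with the radial directions and the nonlinear terms of the global maps now retained in the estimates.

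For $k\ge2$, it is not enough to insert the largest transverse eigenvalue into the four-dimensional formula. The map $h_j$ changes exactly when $t_{j2}>e_j-c_j$, which can happen with $t_{j2}<0$. For example, take $m=2$, with $(a_1,b_1,b_1')$ near $(6,2,3)$ and $(a_2,b_2)$ near $(2,-\frac12)$. Then $\sigma_1$ is near 5, whereas the four-dimensional formula gives a value near 9.

The conditions separating (a) from (b) are those found by Krupa and Melbourne [KM2] for essential asymptotic stability. Lemma A.2 below is essentially their argument and that of [Mel]; see also [Rod]. Theorem 4.1 shows that the indices are all positive or all $-\infty$. This extends the four-dimensional dichotomy of [PA, PL], and for these cycles it confirms the expectation in [PA, Section 5] that $-\infty$ occurs on all connections or on none.

Our lower bound follows the chains of cusps of [PA]. Related chains of atypical exits govern noisy planar networks [BCP]. The plaques in the upper bound are in the spirit of standard pairs [Dol].

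Turning points created by two saddle-foci were studied by Labouriau and Rodrigues [LR], in connection with tangencies. Non-convergence of the index at exceptional points of a piecewise linear map with a riddled basin was shown in [MA].

## 5 Discussion

For generic type A cycles with real transverse spectrum, the index is no harder to evaluate in $\mathbb R^n$ than in $\mathbb R^4$: one more eigenvalue per equilibrium is needed. With complex spectrum, its existence can depend on the arithmetic of the frequencies.

We do not know whether the index exists for Lebesgue-almost all parameters in the complex case. We have also not treated resonances that prevent $C^2$ linearisation, or global maps with several non-trivial blocks.

## Appendix A. Real transverse eigenvalues

We use the maximum norm and drop the index $j$ where possible, so that $b_1<\dots<b_k$ now denote the exponents at a single equilibrium. All sets are Borel.

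Constants are chosen in the order $\alpha,\theta,\Lambda,\eta$. All are small except $\Lambda$, which is large. The constants $C,c$ do not depend on $\eta$, and $o(1)$ tends to zero uniformly as $\eta\to0$. Put
$$U_j=\{(u,x)\in H_j^{in}:\ |x|\le\eta,\ |u|\le\eta^{r/2}\}.$$
If $p\in U_j$ and $|x'|\le\eta$, then $g_j(p)\in U_{j+1}$.

### A.1 Regular points

Define
$$J(x)=\{i:|x_i|<|x|^{1+\alpha}\},\qquad V(x)=\{i:|x_i|<|x|^{1+2\alpha}\}\subset J(x).$$
A point is *regular* if $J(x)=\emptyset$, and *irregular* otherwise.

**Lemma A.1.** On $U_j$, if $i\ne l$ both lie outside $V(x)$, then one of $|y_i|,|y_l|$ is at most $|x|^\alpha$ times the other.

**Proof.** If $1\le i<l$, then $|y_l/y_i|\le|x|^{b_l-b_i-2\alpha}$. If $l=0$, then $|y_0/y_i|=|x|^{a-b_i-1+O(\alpha)}$. For small $\alpha$ the claim follows from (H3). ∎

**Lemma A.2.** Let $p\in U_j$ be regular. In case (a) of Theorem 4.1, $p\in\mathcal B_\delta(X)$ provided $\eta$ is small in terms of $\delta$. In case (b), the orbit of $p$ does not stay in $\bigcup U_l$.

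**Proof.** By (3.1), $|y|=|x|^{\rho_j+O(\alpha)}$. By Lemma A.1, one entry of $y$ dominates the others. All entries of $A_j$ are non-zero, so if $y$ is small then all coordinates of $x'$ are comparable with $|x'|$. The orbit therefore stays regular as long as it stays small.

If $b_j<-1$, then $|y|>1$ at $\xi_j$. If all $b_j>-1$, one turn raises $|x|$ to the power $\rho+O(\alpha)$. Both claims follow, using Lemma 3.1(a). ∎

### A.2 Plaques

Let $J\ne\emptyset$, and let $\epsilon$ be a power of 2. A *$J$-plaque of size $\epsilon$* is a set $D\subset U_j$ on which $J(x)=J$ and $\epsilon\le|x|<2\epsilon$, such that the difference $\Delta$ between any two of its points satisfies
$$|\Delta x|+\epsilon|\Delta u|\le\Lambda|\Delta x_J|.\tag{A.1}$$
Its *mass* is $\epsilon^{-|J|}$ times the Lebesgue measure of its projection to the coordinates $x_J$. The mass is always $O(\epsilon^\alpha)$. Subsets and reflections of plaques are plaques. Points with a zero coordinate have mass zero and are discarded.

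Fixing $u$ and the coordinates outside $J$ produces plaques. Fubini's theorem therefore gives, for any set $Z\subset U_j$ of irregular points,
$$\ell\big(Z\cap\{\epsilon\le|x|<2\epsilon,\ |u|\le u_1\}\big)\le Cu_1^{\,n-k-2}\epsilon^{k+1}\sup\operatorname{mass}D,\tag{A.2}$$
where the supremum is over plaques $D\subset Z$ of size $\epsilon$.

A *cell* is a set on which each $x_i$ has a fixed sign and each $\lfloor\theta^{-1}\ln|x_i|\rfloor$ is constant.

**Lemma A.3.** One can choose $\theta$, $\Lambda$ and $c_0>0$ so that the following holds for small $\eta$. Let $q\ge0$. Let $Z\subset U_{j+1}$ be a set of irregular points in which every plaque of any size $\epsilon'$ has mass at most $K(\epsilon')^q$. Let $D\subset U_j$ be a $J$-plaque of size $\epsilon$, contained in one cell, with $g_j(D)\subset Z$.

Then at every point of $D$ the two largest entries of $y$ have modulus at least $c_0|y|$, and
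$$\operatorname{mass}D\le CK|y|^q\prod_{i\in J}\frac{|x_i|}\epsilon,$$
where $C$ is independent of $K$.

**Proof.** *Step 1: comparable entries.* Assume $w>0$ on $D$. Split $D$ into boundedly many pieces on which the following are constant:

- the sets $V=V(x)$ and $J'=J(x')$;
- the size $\epsilon'\asymp|y|$ of $x'$;
- the set $S$ of indices of the $d+1$ largest entries of $y$, where $d=|J'|\in[1,k]$.

It suffices to treat one piece. By (3.2),
$$(A_jy)_{J'}=o(|y|).\tag{A.3}$$
By (H2), we can solve (A.3) for the $d$ largest entries of $y$ in terms of the others. So the next largest entry cannot be much smaller than $|y|$. That is, $|y_i|\ge c_0|y|$ for all $i\in S$, where $c_0$ depends only on $A_j$.

*Step 2: coordinates.* By Lemma A.1, $S$ has at most one index outside $V$. Let $i_*$ be that index if it exists, and otherwise let $i_*=\min S$. Put $F=S\setminus\{i_*\}$, so that $F\subset V\subset J$ and $|F|=d$. There are two cases.

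(I) $0\notin F$. Put $\zeta_i=\ln|x_i|$ for $i\in J$.

(II) $0\in F$. Then $i_*\ge1$ and $i_*\notin V$. Put $b_*=b_{i_*}$. Since $y_0\asymp|y_{i_*}|$, the quantity $w^{a-b_*}\asymp|x_{i_*}|$ is small, so $a>b_*$. By Lemma A.1, $y_i=o(|y|)$ for all $i\notin V\cup\{i_*\}$. Put
$$\zeta_i=\ln|x_i|+(b_i-b_*)\ln w\quad\text{for }i\in V\setminus\{0\},$$
and $\zeta_i=\ln|x_i|$ for the other $i\in J$.

In both cases $(\ln|x_i|)_{i\in J}\mapsto\zeta$ is linear with determinant one. A *slice* is a subset of the piece obtained by fixing $\zeta_{J\setminus F}$.

*Step 3: slices map to plaques.* Take two points of a slice, so that $|\Delta\zeta|\le C\theta$. Among the coordinates $x_J$, only those in $V$ differ. Hence $|\Delta x_J|\le C\epsilon^{1+2\alpha}|\Delta\zeta|$. For $i\notin J$ we have $|x_i|\ge\epsilon^{1+\alpha}$. So (A.1) gives
$$\Delta\ln|x_i|=o(|\Delta\zeta|)\quad(i\notin J),\qquad \Delta u=o(|\Delta\zeta|).$$
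It follows that $\Delta\tilde u=o(|\Delta\zeta|)$.

Let $\mathbf e_i$ be the coordinate vectors. Up to an error $(O(\theta)+o(1))|y||\Delta\zeta|$, formula (3.1) gives
$$\Delta y=\begin{cases}\displaystyle\sum_{i\in F}y_i\Delta\zeta_i\,\mathbf e_i&\text{in case (I)},\\[3mm] \displaystyle b_*\Delta\zeta_0\,y+(a-b_*)y_0\Delta\zeta_0\,\mathbf e_0+\sum_{i\in F\setminus\{0\}}y_i\Delta\zeta_i\,\mathbf e_i&\text{in case (II)}.\end{cases}$$
By (3.2), $\Delta x'=A_j\Delta y+o(|y||\Delta\zeta|)$ and $\Delta u'=o(|\Delta\zeta|)$.

By (A.3), the term $b_*\Delta\zeta_0\,y$ is negligible in $\Delta x'_{J'}$. The submatrix of $A_j$ with rows $J'$ and columns $F$ is invertible, and $|y_i|\ge c_0|y|$ on $F$. So, for small $\theta$ and then small $\eta$,
$$c\epsilon'|\Delta\zeta|\le|\Delta x'_{J'}|\le|\Delta x'|+\epsilon'|\Delta u'|\le C\epsilon'|\Delta\zeta|,\tag{A.4}$$
with $c,C$ independent of $\Lambda$. Choose $\Lambda\ge C/c$. Then the image of the slice is a $J'$-plaque of size $\epsilon'$ contained in $Z$.

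*Step 4: measure.* By (A.4), $\zeta_F$ is a $(C/\epsilon')$-Lipschitz function of $x'_{J'}$ on that plaque. So the measure of the slice in the variables $\zeta_F$ is at most $C$ times the mass of its image, and hence at most $CK|y|^q$. Integrate over the bounded range of $\zeta_{J\setminus F}$ and return to the variables $x_J$, with Jacobian $\prod_{i\in J}|x_i|$. ∎

**Lemma A.4.** The points whose orbits stay in $\bigcup U_l$ and are always irregular form a null set.

**Proof.** Let $M_N$ be the supremum of the masses of plaques whose points remain irregular and in $\bigcup U_l$ for $N$ steps. Then $M_1\le1$. Apply Lemma A.3 with $q=0$, and sum over the cells meeting a $J$-plaque of size $\epsilon$.

Each coordinate outside $J$ contributes $O(|\ln\epsilon|)$ choices. Each coordinate in $J$ contributes a geometric series of sum $O(\epsilon^\alpha)$. Hence
$$M_{N+1}\le M_N\sup_{\epsilon\le\eta}C\epsilon^\alpha|\ln\epsilon|^k\le M_N/2.$$
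Now use (A.2). ∎

### A.3 The upper bound

From here on, assume case (a) of Theorem 4.1.

**Lemma A.5.** Let $q,q'\ge0$ be finite, with $q\le\min(E_j,h_j(q'))$. Suppose that $\epsilon=|x|$ is small, that $|y|\le1$, and that the two largest entries of $y$ have modulus at least $c_0|y|$. Then
$$\frac{|x_0x_1|}{\epsilon^2}\,|y|^{q'}\le C\epsilon^q.$$

**Proof.** Write $|w|=\epsilon^\tau$ with $\tau\ge1$. One of the two largest entries has index different from 0, so $|w|^a\le|y|\le C|w|^{b_1}\epsilon$. This forces $a>b_1$ and
$$\tau\ge\tau_0-O(1/|\ln\epsilon|),\qquad \tau_0=\max\big(1,\,1/(a-b_1)\big).$$
One of the two largest entries has index different from 1, so $|y|\le C\max(|w|^a,|w|^{b_2}\epsilon)$, where the second term is absent if $k=1$. Also $|x_1|\le|w|^{-b_1}|y|$. The left side is therefore at most $C\epsilon^{G(\tau)}$, where
$$G(\tau)=(1-b_1)\tau-2+(1+q')\min(a\tau,\,1+b_2\tau).$$
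The function $G$ is concave and Lipschitz, so we may assume $\tau\ge\tau_0$. Substitution gives $G(\tau_0)=h_j(q')$ in both relevant rows of the table.

If $b_1>0$, then $G$ is increasing, because $a$ and $b_2$ exceed $b_1$. The claim follows.

If $b_1<0$, put $\tau_1=-1/b_1=1+E_j>\tau_0$. Then $G(\tau_1)\ge E_j$. By concavity, $G\ge q$ on $[\tau_0,\tau_1]$. For $\tau\ge\tau_1$ the left side is at most $|w|/\epsilon\le\epsilon^{E_j}$. ∎

To avoid infinite exponents, replace each $E_l$ in (4.1) by $\min(E_l,B)$, and call the result $q_j$. As $B\to\infty$, $q_j$ tends to the right side of (4.1). Since $\kappa_l>0$ and $\prod\mu_l\ge\rho>1$, adding a full turn never decreases a term of (4.1). The minimum may therefore be taken over all $l\ge j$, which gives
$$q_j\le\min\big(E_j,\,h_j(q_{j+1})\big).\tag{A.5}$$

Let $Y_j^N\subset U_j$ be the set of points whose orbits leave $\bigcup U_l$ within $N$ steps and are irregular until they leave.

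**Lemma A.6.** Fix $B$ and $\lambda\in(0,1)$. For small $\alpha$ and then small $\eta$, there is $K$ such that, for all $j$ and $N$, every plaque of size $\epsilon$ in $Y_j^N$ has mass at most $K\epsilon^{\lambda q_j}$.

**Proof.** Put $q_*=\min_j\min(E_j,\kappa_j,1)$, and take $(k+1)\alpha<(1-\lambda)q_*/2$.

On $Y_j^1$ we have $|y|\ge c\eta$. So either $\epsilon$ is bounded below in terms of $\eta$, or $b_j<0$ and $|w|\le C_\eta\epsilon^{1+E_j}$. In the second case $0\in J$ for small $\epsilon$, because $\alpha<E_j$, and the mass is at most $C_\eta\epsilon^{E_j}$. We can therefore choose $K$ so that plaques in $Y_j^1$ have mass at most $\frac12K\epsilon^{\lambda q_j}$.

Now use induction and the inclusion $Y_j^{N+1}\subset Y_j^1\cup g_j^{-1}Y_{j+1}^N$. Let $D$ be a $J$-plaque of size $\epsilon$ in $g_j^{-1}Y_{j+1}^N$. Put $\Pi=\prod_{i=0}^k(|x_i|/\epsilon)$, so that
$$\prod_{i\in J}\frac{|x_i|}\epsilon\le\epsilon^{-(k+1)\alpha}\,\Pi,\qquad \Pi\le C\frac{|x_0x_1|}{\epsilon^2}.$$
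Choose a point of $D$ in each cell that $D$ meets. By Lemma A.3,
$$\operatorname{mass}D\le CK\epsilon^{-(k+1)\alpha}\sum_{\rm cells}\big(\Pi|y|^{q_{j+1}}\big)^\lambda\,\Pi^{1-\lambda}.$$
Lemma A.5 and (A.5) give $\Pi|y|^{q_{j+1}}\le C\epsilon^{q_j}$. Lemma A.5 with $q'=0$ gives $\Pi\le C\epsilon^{q_*}$. The sum of $\Pi^{(1-\lambda)/2}$ over all cells with $|x|<2\epsilon$ is bounded by a product of convergent geometric series. Hence
$$\operatorname{mass}D\le CK\epsilon^{\lambda q_j+(1-\lambda)q_*/2-(k+1)\alpha}.$$
Here $C$ is independent of $K$, $N$ and $\eta$. For small $\eta$ this is at most $\frac12K\epsilon^{\lambda q_j}$, which completes the induction. ∎

### A.4 The lower bound

An *$i$-arc of size $\epsilon$ and constant $L$* is a $C^1$ curve in $H_j^{in}$, parametrised by $x_i=t$ with $|t|\le\epsilon/L$, on which
$$\epsilon/L\le|x_l|\le L\epsilon\quad(l\ne i),\qquad |dx/dt|+\epsilon|du/dt|\le L.$$
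Put $i_j=1$ if $a_j-b_j>1$, and $i_j=0$ if $0<a_j-b_j<1$.

**Lemma A.7.** Let $a_j>b_j$ and $i'\in\{0,1\}$. For each $L$ there is $L'$ with the following property. For small $\epsilon$, every $i_j$-arc of size $\epsilon$ and constant $L$ has a subarc that $g_j$ maps onto an $i'$-arc of size $\epsilon^{\mu_j}$ and constant $L'$. On this subarc $|dx'_{i'}/dt|\le L'\epsilon^{\mu_j-1-\kappa_j}$.

**Proof.** Put $t=\epsilon^{1+\kappa}\zeta$ and $X_l=x_l(0)/\epsilon$. If $i_j=1$, reflect so that $X_0>0$. On compact sets of $\zeta\ne0$, formula (3.1) gives $\epsilon^{-\mu}y=Y(\zeta)+o(1)$ in $C^1$ as $\epsilon\to0$, where
$$Y(\zeta)=\begin{cases}X_0^{b_1}\zeta\,\mathbf e_1+X_0^a\,\mathbf e_0&\text{if }1+b_1<a<1+b_2,\\ X_0^{b_1}\zeta\,\mathbf e_1+X_0^{b_2}X_2\,\mathbf e_2&\text{if }1+b_2<a,\\ \operatorname{sgn}(\zeta)|\zeta|^{b_1}X_1\,\mathbf e_1+|\zeta|^a\,\mathbf e_0&\text{if }0<a-b_1<1.\end{cases}$$
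By (3.2), $\epsilon^{-\mu}x'=A_jY+o(1)$ and $u'=o(1)$, also in $C^1$.

The entries of $A_j$ are non-zero, so in each case the $i'$th component of $A_jY$ has a simple zero $\zeta_*\ne0$. The $2\times2$ minors are non-zero, so the other components do not vanish at $\zeta_*$. All this is uniform for $1/L\le|X_l|\le L$. A small interval about $\zeta_*$ contains the required subarc. ∎

### A.5 Proof of Theorem 4.1

(b) By Lemmas 3.1(b) and A.2, for small $\delta$ almost every point of $\mathcal B_\delta(X)$ near $s_j$ has an orbit that stays in $\bigcup U_l$ and is never regular. By Lemma A.4 these points form a null set. Hence $\sigma_j=-\infty$.

(a) Fix $\delta$. By Lemma A.2, an orbit that reaches a regular point before leaving $\bigcup U_l$ lies in $\mathcal B_\delta(X)$. So, by Lemma A.4, $U_j\setminus\mathcal B_\delta(X)$ is contained in $\bigcup_NY_j^N$ up to a null set. Lemma A.6 and (A.2), summed over dyadic sizes, give
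$$1-\Sigma_{\epsilon,\delta}=O(\epsilon^{\lambda q_j}).$$
Since $\lambda<1$ and $B$ are arbitrary, this proves the upper bound. It also gives $\sigma_-=0$.

Now suppose that the minimum in (4.1) is finite and attained at $l$. On a 0-arc of size $\epsilon$ in $H_l^{in}$, the points with $|t|<c\epsilon^{1+E_l}$ have $|y_1|\ge1$. They escape, by Lemma 3.1(c).

Suppose that the escaping points have measure at least $c(\epsilon')^{1+q}$ on $i'$-arcs of size $\epsilon'$ in one section. By Lemma A.7, on the arcs of size $\epsilon$ in the preceding section they have measure at least
$$c\,\epsilon^{\mu(1+q)-(\mu-1-\kappa)}=c\,\epsilon^{1+\kappa+\mu q}.$$
After $l-j$ such steps we reach $H_j^{in}$, with exponent one plus the right side of (4.1). A fixed proportion of the $\epsilon$-ball in $H_j^{in}$ is filled by parallel straight arcs of the required kind. Fubini's theorem gives the lower bound. ∎

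## Appendix B. Complex transverse eigenvalues

Assume (4.2), and write $\omega_3$ for the current value of $\omega$. Identify $z$ with a complex number and use the norm $\max(|w|,|z|)$. The local map is
$$y_0=|w|^{a_j},\qquad y_z=\operatorname{sgn}(w)\,|w|^{b_j+i\omega_j}z,$$
and its Jacobian, including the radial variable, is comparable with $|w|^{r_j+a_j+2b_j-1}$. Let $Q_\epsilon=\{|u|,|x|\le\epsilon\}\subset H_1^{in}$, a set of measure $\asymp\epsilon^4$.

### B.1 Later turns

Put $\vartheta=\beta/300$ and $M=\vartheta a_1>1+4/\beta$. For an orbit starting in $Q_\epsilon$, let $\nu_l$ be the value of $|x|$ at its $l$th visit to $H_4^{in}$. Call this visit *safe* if $|w|\ge\nu_l^{(1-\vartheta)/\beta}$.

The passage from $H_1^{in}$ to $H_4^{in}$ takes $|x|$ to at most $C|x|^R$, so $\nu_1\le C\epsilon^R$. At a safe visit $|y|\le\nu_l^\vartheta$, so $\nu_{l+1}\le\nu_l^M$. By Lemma 3.1(a), for small $\epsilon$, an orbit all of whose visits are safe lies in $\mathcal B_\delta(X)$.

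**Lemma B.1.** The points of $Q_\epsilon$ whose first unsafe visit is the $l$th, with $\nu_l\le\nu$, have measure at most $C\nu^{1/\beta-30}$, uniformly in $l$.

**Proof.** For $j=1,2,3$, conditions (4.2) show that $g_j$ has Jacobian at least $c|x'|^{10}$ and does not increase $|x|$. So the $i$th passage from $H_1^{in}$ to $H_4^{in}$ has Jacobian at least $c\nu_i^{30}$. At a safe visit, $g_4$ has Jacobian at least $c\nu_i^{3/\beta}$.

Each completed turn therefore contributes a factor at least $16\nu_i^{4/\beta}$. The 16 compensates for the multiplicity, since each $g_j$ is at most two-to-one. Moreover
$$\prod_{i<l}\nu_i^{4/\beta}\ge\nu_l^{4/(\beta(M-1))}\ge\nu_l.$$
So pulling back from the $l$th visit multiplies measure by at most $C\nu_l^{-31}$. The unsafe points of $H_4^{in}$ with $|x|\asymp\nu$ have measure $O(\nu^{2+(1-\vartheta)/\beta})$. Summing over dyadic sizes gives the claim. ∎

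Summing over $l$ gives
$$\ell(Q_\epsilon\setminus\mathcal B_\delta(X))=O(\epsilon^{R(1/\beta-30)}),$$
so the lower limit in Theorem 4.2 is positive. Also $1.01R(1/\beta-30)>R/\beta\ge\sigma^*+4$. Therefore, apart from a set of measure $O(\epsilon^{\sigma^*+4})$, every point of $Q_\epsilon\setminus\mathcal B_\delta(X)$ satisfies
$$\text{the first visit is unsafe, and }\ \nu_1>\epsilon^{1.01R}.\tag{B.1}$$

### B.2 The first turn

Fix the initial values of $u$, $z$ and $\operatorname{sgn}w$, and define $\tau$ by $|w|^{a_1}=e^{-\tau}$. Write $x^{(j)}=(w^{(j)},z^{(j)})$ for the first intersection with $H_j^{in}$.

**Lemma B.2.** There are functions $W(\tau)=W_0\cos(\omega_2\tau+\tau_*)$, with $W_0\ne0$, and $Z(\tau)\in\mathbb C\setminus\{0\}$, a real-linear function of $e^{i\omega_2\tau}$, with the following properties. Put
$$F=\omega_3(\ln|W|-\rho_2\tau)+\arg Z.$$
Then $\nu_1\le Ce^{-\rho_2\rho_3\tau}(|W|+e^{-\tau})^{b_3}$. Where $|W|\ge e^{-\tau/4}$, we have
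$$w^{(4)}=\pm\,\mathcal A\,\big(\cos F+O(e^{-\tau/2})\big),\qquad \mathcal A=e^{-\rho_2\rho_3\tau}|W|^{b_3}|Z|\asymp\nu_1.$$
The error bound also holds for the $\tau$-derivative, and is uniform in $u$ and $z$. The functions $W$ and $Z$ depend continuously on $\omega_3$.

**Proof.** All error terms in the first two passages are understood in $C^1$. Since $b_1,r_1>2a_1$,
$$x^{(2)}=e^{-\tau}\big(A_1\mathbf e_0+O(e^{-\tau})\big).$$
Since $a_2>\rho_2+1$ and $r_2>1$,
$$x^{(3)}=e^{-\rho_2\tau}\big((W,Z_1)+O(e^{-\tau})\big),$$
where $(W,Z_1)=A_2(0,z_*e^{-i\omega_2\tau})$ for a constant $z_*$. By (H2), $z_*\ne0$, $W\not\equiv0$, and $Z_1$ never vanishes. The bound on $\nu_1$ follows.

Suppose that $|W|\ge e^{-\tau/4}$. At $\xi_3$ we get
$$y_z=\pm\,e^{-\rho_2\rho_3\tau}|W|^{b_3}e^{i\omega_3(\ln|W|-\rho_2\tau)}Z_1\,(1+\mathcal E),$$
where $\mathcal E=O(e^{-3\tau/4})$ and $\mathcal E'=O(e^{-\tau/2})$. The quantities $y_0/|y_z|$ and $\tilde u$ are $O(e^{-2\tau})$. Differentiating the other factors costs at most $C/|W|\le Ce^{\tau/4}$.

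The first row of $A_3$ acts on $y_z$ as $\operatorname{Re}(\chi y_z)$, with $\chi\ne0$ by (H2). Put $Z=\chi Z_1$ and apply (3.2). ∎

Let $I_q=I_0+q\pi/\omega_2$, for integer $q$, be the intervals between consecutive zeros of $W$. Then
$$F(\tau+\pi/\omega_2)\equiv F(\tau)-\Theta\pmod\pi,\qquad \Theta=\pi\rho_2\omega_3/\omega_2.$$
On $I_0$ the function $F$ is analytic, and at both ends $F\to-\infty$ and $|F'|\to\infty$. So $F$ attains a maximum and has finitely many critical points, each of finite order.

The critical values of $F-\pi/2$ on $I_q$ are therefore $\varphi_i-q\Theta$ modulo $\pi$, for $i=1,\dots,p$. We let $\varphi_1$ correspond to the maximum. It can be chosen continuous in $\omega_3$. Finiteness of the orders gives
$$|F'|\ge c\min\big(1,\operatorname{dist}(F,\text{critical values on }I_q)\big).\tag{B.2}$$

### B.3 Proof of Theorem 4.2

*Step 1: scales with no near-tangency.* Suppose that $\Theta/\pi$ is irrational, and put $\lambda=\pi/(25\omega_2)$. We claim that, for infinitely many $N$,
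$$\operatorname{dist}(\varphi_i-q\Theta,\pi\mathbb Z)\ge e^{-\lambda N}\quad\text{for all }i\text{ and all }N\le q\le3N.\tag{B.3}$$
Suppose that this fails for all large $N$. Among the failures at $N,4N,\dots,4^pN$, two have the same $i$. Subtracting them gives integers $m_N$ and $1\le q_N\le3\cdot4^pN$ with $|q_N\Theta/\pi-m_N|\le e^{-\lambda N}$. Then $|m_Nq_{N+1}-m_{N+1}q_N|<1$ for large $N$. So $m_N/q_N$ is eventually constant and equals $\Theta/\pi$, a contradiction.

For large $N$ satisfying (B.3), put $T=(N+C_0)\pi/\omega_2$. Here the constant $C_0\ge0$ is chosen so that $[T,2T]$ is covered by the closures of $I_N,\dots,I_{3N}$. Put $\epsilon=e^{-T/a_1}$ and $d=e^{-T/25}\le e^{-\lambda N}$.

By the first estimate of Lemma B.2, a point of $Q_\epsilon$ satisfying (B.1) has $\tau$ in
$$\Omega=\{\tau\in[T,2T]:|W|\ge e^{-T/10}\}.$$
On $\Omega$ the second estimate of that lemma applies. An unsafe first visit requires
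$$|w^{(4)}/\mathcal A|\le C\nu_1^{(1-\vartheta)/\beta-1}\le h:=C\epsilon^{\sigma^*-R/300}.$$

The set $\Omega$ consists of $O(T)$ intervals. On each of them $F$ has variation $O(T)$ and boundedly many critical points. So $\{|\cos F|<d/4\}$ has $O(T^2)$ components in $\Omega$. On each component, (B.2) and (B.3) show that the derivative of $w^{(4)}/\mathcal A$ has modulus at least $cd$. Outside these components, $|w^{(4)}/\mathcal A|\ge d/8>h$.

The unsafe values of $\tau$ therefore have measure $O(T^2h/d)$. Since $|dw|\le\epsilon\,d\tau$, integrating over $u$ and $z$ gives
$$1-\Sigma_{\epsilon,\delta}\le CT^2\epsilon^{\sigma^*-R/300-a_1/25}.$$
As $R/300+a_1/25<a_1/10$, the upper limit is at least $\sigma^*-a_1/10$.

*Step 2: scales with a near-tangency.* Put $\tau_q=q\pi/\omega_2$. Suppose that, for infinitely many $q$,
$$\varphi_1-q\Theta\equiv d_q\pmod\pi\qquad\text{with}\qquad e^{-\tau_q/3}<d_q<e^{-\tau_q/4}.\tag{B.4}$$
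Near the maximum of $F$ on $I_q$, the function $|W|$ is bounded below and $(F')^2\le C(\max F-F)$, uniformly in $q$.

Consider an interval on which $F$ falls from $\max F$ to $\max F-2d_q$. The error in Lemma B.2 is $o(d_q)$. So on this interval $w^{(4)}/\mathcal A$ passes between values of opposite signs and modulus at least $d_q/2$, and its derivative is $O(\sqrt{d_q})$. For $h<d_q/2$, the set where $|w^{(4)}/\mathcal A|<h$ thus has measure at least $ch/\sqrt{d_q}$.

Take $h=c_1e^{-\sigma^*\tau_q/a_1}$ with $c_1$ small. On this set $|z^{(4)}|\asymp e^{-\rho_2\rho_3\tau_q}$ and $|w^{(4)}|\le|z^{(4)}|^{1/\beta}$. Hence $|y|\ge1$ at $\xi_4$, and these points escape by Lemma 3.1(c).

For a suitable $\epsilon\asymp e^{-\tau_q/a_1}$ these points lie in $Q_\epsilon$, and $|dw|\asymp\epsilon\,d\tau$ there. Integrating over $u$ and $z$ gives
$$1-\Sigma_{\epsilon,\delta}\ge c\,\epsilon^{\sigma^*-a_1/8}.$$
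So the lower limit is at most $\sigma^*-a_1/8$.

*Step 3: the residual set.* Restrict $\omega_3=\omega$ to an interval on which (H2) holds. For each $N$, the set of $\omega$ satisfying (B.4) for some $q\ge N$ is open. It is also dense. Indeed, $\varphi_1$ is continuous and $\Theta$ is a non-zero multiple of $\omega$, so on any subinterval $\varphi_1-q\Theta$ takes every value modulo $\pi$ once $q$ is large.

Intersect these sets over $N$, and remove the countably many $\omega$ for which $\Theta/\pi$ is rational. On the resulting residual set, Steps 1 and 2 both apply. ∎
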